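\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}

\title[Euler characteristic of real fibered surfaces]
{Euler characteristic of maximal fibered surfaces and Harnack's problem in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Smith--Thom and Comessatti inequalities are the classical restrictions on the Betti numbers of a real algebraic surface. We show that a maximal surface fibered over a curve of large genus obeys a stronger inequality than Comessatti's, in which the genus of the base no longer appears. For every even fiber genus, the new inequality is sharp up to an additive constant. As a consequence we determine, up to an absolute constant, the largest Betti numbers of real double covers of ruled surfaces with fibers of genus two, over a base of any genus. They are smaller than the classical bounds by an unbounded amount.
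\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Harnack's problem asks how many connected components the real part of a variety in a given family can have. For surfaces the classical answer is an upper bound, obtained from two inequalities. Let $X$ be a nonsingular real projective surface with real part $\RR X$. Write $b_i$ for Betti numbers with coefficients in $\ZZ_2$, and $b_*$ for their sum. The Smith--Thom inequality says that the \emph{deficiency}
\[
a=\tfrac12\bigl(b_*(X)-b_*(\RR X)\bigr)
\]
is nonnegative, and $X$ is called \emph{maximal} if $a=0$. The Comessatti inequality says that $|\chi(\RR X)-1|\le h^{1,1}(X)-1$ (see \cite{DK}). Since
\begin{equation}\label{b0b1}
4b_0(\RR X)=b_*(\RR X)+\chi(\RR X),\qquad 2b_1(\RR X)=b_*(\RR X)-\chi(\RR X),
\end{equation}
the two together bound $b_0$ and $b_1$. Whether these bounds are sharp depends on how large the Euler characteristic of a maximal surface can be.

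For surfaces obtained by primitive patchworking, $\chi(\RR X)$ equals the signature $\sigma$ of $X$. This is due to Itenberg \cite{Ite} in $\PP^3$ and to Bertrand \cite{Ber} in nonsingular toric varieties, and both used it to construct maximal surfaces. Other constructions go much further. The classical bounds are asymptotically sharp for double planes, by Brugall\'e \cite{Bru}, and the bound on $b_1$ is asymptotically sharp in tridegree $(2k,2l,2)$, by Renaudineau \cite{Ren}. Here we prove a restriction in the opposite direction, and show that it is optimal.

Let $f\colon X\to C$ be a real morphism onto a curve of genus $g$, with connected reduced fibers of genus $h\ge1$. Let $\delta$ be the sum of the Milnor numbers of its critical points, and let $\nu$ be the number of nodes that disconnect their fiber. Up to an error $O(h)$, the Comessatti inequality reads
\[
|\chi(\RR X)|\le \frac{\delta-\sigma}{2}+2gh ,
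\]
and Morse theory gives $|\chi(\RR X)|\le\delta$. We show that the term $2gh$ is not available to maximal surfaces. More precisely (Theorem~\ref{main}),
\begin{equation}\label{mainineq}
|\chi(\RR X)|\le \frac{\delta-\sigma}{2}+h(a+2\nu)+4h^2+2h+2 .
\end{equation}
If $X$ is maximal and is a double cover of a ruled surface branched along a nonsingular curve, this compares the Euler characteristic directly with the signature:
\[
|\chi(\RR X)|\le \frac{3h+2}{2h+2}\,|\sigma|+4h^2+2h+2 .
\]
For every even $h$ and every $g$ we construct such double covers, with $|\sigma|$ arbitrarily large and $a=O(h)$, on which \eqref{mainineq} is attained up to $O(h^2)$ with either sign of $\chi$ (Theorem~\ref{sharp}).

For $h=2$ the method covers all real surfaces of this kind, maximal or not, and solves Harnack's problem up to an absolute constant. For any $g$ and any $|\sigma|\ge96$ divisible by $24$ we find (Corollary~\ref{harnack})
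\[
\max b_0(\RR X)=\tfrac34|\sigma|+3g+O(1),\qquad
\max b_1(\RR X)=\tfrac32|\sigma|+6g+O(1).
\]
The Smith--Thom, Comessatti and Morse inequalities together would allow about $\min(g,|\sigma|/12)$ more components.

The results have a definite limit. Inequality \eqref{mainineq} improves on Comessatti's only when $g$ exceeds roughly $2h$. It says nothing new about surfaces in $\PP^3$ or in toric threefolds. We do not settle the main case of Harnack's problem, namely whether the bound $\frac5{12}d^3$ on the number of components of a surface of degree $d$ in $\PP^3$ is asymptotically sharp (see \cite{Bih,Bru}).

The closest earlier restrictions concern $h=1$, where much more is known: see Degtyarev, Itenberg and Kharlamov \cite{DIK}, Bihan and Mangolte \cite{BM}, and Degtyarev and Salepci \cite{DS}. Bounding the inertia indices of the eigenspaces of conjugation by exhibiting explicit cycles goes back to Arnold \cite{Arn}. Our examples use Viro's patchworking \cite{Vir}. Their building block is Brugall\'e's reducible trigonal curve \cite{Bru}, for which we give an explicit formula that avoids rational graphs.

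\medskip
\noindent{\bf Organization of the material.}
Section~\ref{prelim} collects facts on real fibrations and on double covers of ruled surfaces. Inequality \eqref{mainineq} is proved in Section~\ref{restr}. Section~\ref{constr} contains the construction and the application to genus two. Two lemmas of a standard nature are proved in the appendix (Section~\ref{appendix}).

\section{Preliminaries}\label{prelim}

\subsection{Real fibrations}

We denote every real structure by $c$. A \emph{real fibration} is a real morphism $f\colon X\to C$ from a nonsingular connected projective surface onto a nonsingular curve, whose fibers are connected and reduced and whose general fiber $F$ has genus $h\ge1$. The symbols $g,\delta,\nu,\sigma,a$ are as in the introduction. The Euler characteristic of $X$ is
\begin{equation}\label{euler}
e=4(g-1)(h-1)+\delta .
\end{equation}
There are no multiple fibers, so $\pi_1(F)\to\pi_1(X)\to\pi_1(C)\to1$ is exact. Hence $\pi_1(X)$ is generated by $2g+2h$ elements, and $2g\le b_1(X)\le 2g+2h$. From $b_*(X)=e+4b_1(X)$ we get
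\begin{equation}\label{total}
\delta+4(g+1)(h+1)-8h\ \le\ b_*(X)\ \le\ \delta+4(g+1)(h+1).
\end{equation}

The components of $\RR C$ are called \emph{ovals}. We recall the theorem of Harnack and Klein. An orientation reversing involution $c$ of a closed oriented surface $F$ of genus $h$ has at most $h+1$ fixed circles. If it has $h+1$, they cut $F$ into two planar halves. In that case $c$ acts trivially on $H_1(F;\ZZ_2)$, and the circles span the invariant part of $H_1(F;\RR)$. In all cases the two eigenspaces of $c$ on $H_1(F;\RR)$ have dimension $h$ and are dual to each other under the intersection form.

\subsection{The Comessatti inequality with twisted coefficients}

A class $\theta\in H^1(C/c;\ZZ_2)$ defines a local system of real lines on $C/c$ with monodromy $(-1)^\theta$. Let $\eta$ be its pull-back to $X$. The involution $c$ acts on $\eta$, trivially on the stalks over $\RR X$. The cup product is a nondegenerate symmetric form on $H^2(X;\eta)$, and the two eigenspaces of $c$ are orthogonal. Let $n_+$ and $n_-$ be the negative inertia indices of the form on these eigenspaces.

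\begin{lem}\label{hodge}
If $\theta=0$ or $\RR X\ne\emptyset$, then
\[
|\chi(\RR X)|\le\frac{\delta-\sigma}{2}+2gh+2-2\min(n_+,n_-).
\]
\end{lem}

The proof is in Section~\ref{apphodge}.

\subsection{Reduction to Lefschetz fibrations}\label{morsify}

The critical points of $f$ are isolated. Near each of them, in local coordinates, add to $f$ a small generic linear function multiplied by a cut-off function. Then separate the critical values by adding small constants in the same way. We use real data near real points and conjugate data near conjugate points.

The result is a $C^\infty$ map $f'\colon X\to C$ that commutes with $c$. It has exactly $\delta$ critical points, with distinct critical values. Near each of them it is holomorphic and nondegenerate. Thus $f'$ is a Lefschetz fibration of genus $h$, every critical point over $\RR C$ is real, and $f'\colon\RR X\to\RR C$ is a Morse function with these critical points.

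Exactly $\nu$ vanishing cycles of $f'$ are separating. Indeed, the vanishing cycle of a node of $f$ separates if and only if the node disconnects its fiber. A critical point of $f$ with Milnor number at least $2$ has a connected Dynkin diagram (see \cite[\S3]{AGV}). Each of its vanishing cycles therefore has nonzero intersection number with another one, and does not separate.

\subsection{Double covers of ruled surfaces}\label{double}

Let $S\to C$ be a real geometrically ruled surface with fiber class $\Lambda$, and put $\xi=-\frac12K_{S/C}$. Then $\xi^2=0$ and $\xi\cdot\Lambda=1$. A real surface is \emph{of type $(g,h,k)$} if it is a real double cover of such an $S$, branched along a nonsingular curve $B$ numerically equivalent to $(2h+2)\xi+k\Lambda$, where $h\ge1$.

A surface of type $(g,h,k)$ is a real fibration over $C$ with $\nu=0$. Its fibers are reduced because $B$ contains no fiber of $S$. A reducible fiber consists of two smooth curves with intersection number $h+1\ge2$, so no node disconnects it. The number $\delta$ is the degree of the ramification divisor of $B\to C$, and $\sigma=2\sigma(S)-B^2/2$. Hence
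\begin{equation}\label{invariants}
\delta=B\cdot(B+K_{S/C})=(4h+2)k,\qquad \sigma=-(2h+2)k ,
\end{equation}
so that $(\delta-\sigma)/2=(3h+2)k$ and $(3\delta-\sigma)/2=(7h+4)k$.

\section{Euler characteristic of real fibered surfaces}\label{restr}

\subsection{Statement}

\begin{thm}\label{main}
Let $f\colon X\to C$ be a real fibration. Then
\[
|\chi(\RR X)|\le \frac{\delta-\sigma}{2}+h(a+2\nu)+4h^2+2h+2 .
\]
If $h\ge2$, then moreover
\[
\max\bigl(4b_0(\RR X),\,2b_1(\RR X)\bigr)\le\frac{3\delta-\sigma}{2}+6gh+4\nu+8h+2 .
\]
\end{thm}

In the second inequality, the Smith--Thom and Comessatti inequalities give $6gh+4g$ in place of $6gh$.

\subsection{Proof of Theorem~\ref{main}}

We work with the Lefschetz fibration $f'$ of Section~\ref{morsify}. For an oval $\gamma$, let $M_\gamma=f'^{-1}(\gamma)$ and $\RR X_\gamma=M_\gamma\cap\RR X$, and let $\delta_\gamma$ be the number of critical values on $\gamma$.

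\begin{definition}
An oval $\gamma$ is \emph{quiet} if $\delta_\gamma=0$ and $\RR X_\gamma$ has $h+1$ connected components. We denote by $r$ the number of quiet ovals.
\end{definition}

We show that a large total Betti number forces many quiet ovals, and that each quiet oval lowers the Comessatti bound by $2h$.

\begin{prop}\label{count}
One has $b_*(\RR X)\le\delta+4h(g+1)+4(r+\nu)$.
\end{prop}

\begin{proof}
Let $F$ be a regular fiber over a point of an oval $\gamma$, and suppose that $\RR F$ consists of $m$ circles. Cutting $\RR X_\gamma$ along $\RR F$ gives a cobordism $W$ between two copies $Z_0,Z_1$ of $\RR F$. It carries a Morse function with $\delta_\gamma$ critical points. Hence
\begin{equation}\label{oneoval}
\begin{split}
b_*(\RR X_\gamma)&\le b_*(\RR F)+b_*(W,Z_0\cup Z_1)\\
&\le b_*(\RR F)+b_*(W,Z_0)+b_*(Z_1)\le\delta_\gamma+4m .
\end{split}
\end{equation}
In particular $b_*(\RR X_\gamma)\le\delta_\gamma+4h+4$ for every oval.

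Suppose that $\gamma$ is not quiet, and that no critical value on $\gamma$ has a separating vanishing cycle. We claim that $b_*(\RR X_\gamma)\le\delta_\gamma+4h$. If $\delta_\gamma=0$, then $\RR X_\gamma$ is a union of at most $h$ tori and Klein bottles, and the claim holds.

Otherwise take a critical value on $\gamma$, and regular fibers $F_-$ and $F_+$ over nearby real points on its two sides. Let $\psi\colon F_-\to F_+$ be the transport along a small half-circle. The transport along the conjugate half-circle is $c\psi c$. So the monodromy around the critical value is $c\psi^{-1}c\psi$ (compare \cite{Sal}). If both fibers had $h+1$ real circles, this monodromy would be trivial on $H_1(F_-;\ZZ_2)$. That is impossible for a Dehn twist about a nonseparating curve. So one of the two fibers has $m\le h$, and \eqref{oneoval} proves the claim.

There are at most $g+1$ ovals, and the claim applies to all but at most $r+\nu$ of them. It remains to add up the estimates.
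\end{proof}

\begin{lem}\label{scalar}
The monodromy of $f'$ along a quiet oval acts on $H_1(F;\RR)$ as $\pm\mathrm{id}$.
\end{lem}

\begin{proof}
Using a $c$-invariant connection, represent the monodromy by an orientation preserving diffeomorphism $\varphi$ of $F$ that commutes with $c$. The surface $\RR X_\gamma$ is the mapping torus of $\varphi|_{\RR F}$ and has $h+1$ components. So $\RR F$ consists of $h+1$ circles, and $\varphi$ preserves each of them.

Orient the circles as the boundary of one half of $F$. If $\varphi$ preserves the halves, it preserves all these orientations. If it exchanges the halves, it reverses them all. Thus $\varphi$ acts on the invariant part of $H_1(F;\RR)$ by a scalar $\pm1$. It preserves the anti-invariant part and the intersection form, so it acts on that part by the same scalar.
\end{proof}

The sign $-1$ occurs when the components of $\RR X_\gamma$ are Klein bottles. This is why twisted coefficients are needed.

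\begin{prop}\label{isotropic}
One has $|\chi(\RR X)|\le\dfrac{\delta-\sigma}{2}+2h(g+2-r)+2$.
\end{prop}

\begin{proof}
For $r\le2$ this follows from Lemma~\ref{hodge} with $\theta=0$. Assume $r\ge3$, and let $\gamma_1,\dots,\gamma_r$ be the quiet ovals. Let $F_i$ be a fiber over a point of $\gamma_i$.

The circles $\gamma_1,\dots,\gamma_{r-1}$ form a proper subset of the boundary components of the connected surface $C/c$. They are therefore independent in $H_1(C/c;\ZZ_2)$. By Lemma~\ref{scalar} we can choose $\theta$ so that the monodromy along $\gamma_i$ on $H^1(F_i;\eta)$ is trivial for every $i<r$. By Lemma~\ref{hodge}, it is enough to prove that $n_\pm\ge h(r-2)$.

Put $M=M_{\gamma_1}\cup\dots\cup M_{\gamma_{r-1}}$. This is a closed two-sided hypersurface in $X$, and $c$ exchanges its two sides. The Mayer--Vietoris sequence of $X\setminus M$ and a collar of $M$ gives an exact sequence
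\[
H^1(X\setminus M;\eta)\xrightarrow{\ d\ }H^1(M;\eta)\xrightarrow{\ j\ }H^2(X;\eta).
\]
Here $d$ is the difference of the restrictions to the two sides of $M$, and $j$ is the Gysin map. Both anticommute with $c$. Any two classes in the image of $j$ can be supported near disjoint parallel copies of $M$. Hence this image is isotropic.

Consider the restriction map
\[
\rho\colon H^1(M;\eta)\longrightarrow V=\bigoplus_{i<r}H^1(F_i;\eta).
\]
It is onto, by the Wang sequence and the choice of $\theta$. Each eigenspace of $c$ on $V$ has dimension $h(r-1)$.

The surface $C\setminus(\gamma_1\cup\dots\cup\gamma_{r-1})$ is connected, because its quotient by $c$ is connected and it contains fixed points of $c$. It stays connected when the critical values are removed. So a class in $H^1(X\setminus M;\eta)$ that vanishes on $F_r$ vanishes on every regular fiber in $X\setminus M$. It follows that $\rho d$ factors through the image of the restriction to $H^1(F_r;\eta)$. Each eigenspace of $c$ on the image of $\rho d$ thus has dimension at most $h$.

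The image of $j$ is isomorphic to $\operatorname{coker}d$, which maps onto $\operatorname{coker}(\rho d)$. So each eigenspace of $c$ on $H^2(X;\eta)$ contains an isotropic subspace of dimension $h(r-1)-h$. The form is nondegenerate on each eigenspace, and therefore $n_\pm\ge h(r-2)$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Proposition~\ref{count} and \eqref{total} give $2a\ge4(g+1)-8h-4(r+\nu)$, that is,
\[
g+2-r\le 2h+1+\nu+\frac a2 .
\]
Substituting this in Proposition~\ref{isotropic} gives the first inequality. Adding Propositions~\ref{count} and \ref{isotropic} gives
\[
b_*(\RR X)+|\chi(\RR X)|\le\frac{3\delta-\sigma}{2}+6gh+4\nu+8h+2-(2h-4)r .
\]
For $h\ge2$ the last term can be dropped, and \eqref{b0b1} gives the second inequality. \qed

\section{Double covers with extremal Betti numbers}\label{constr}

\subsection{Statement}

\begin{thm}\label{sharp}
Let $h\ge2$ be even, let $g\ge0$, and let $k\ge16$ be divisible by $4$. There are real surfaces $X^+$ and $X^-$ of type $(g,h,k)$, each of deficiency at most $36h+32$, such that
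\begin{align*}
\chi(\RR X^+)=-\chi(\RR X^-)&\ge(3h+2)k-72h-52,\\
4b_0(\RR X^+)&\ge(7h+4)k+4g(h+1)-68h-48,\\
b_1(\RR X^-)&\ge2b_0(\RR X^+)-4 .
\end{align*}
\end{thm}

Since $(3h+2)k=(\delta-\sigma)/2$, the first inequality of Theorem~\ref{main} is sharp up to $O(h^2)$, uniformly in $g$ and $k$. For $h=2$ the second inequality is sharp as well.

\begin{cor}\label{harnack}
Let $g\ge0$, and let $k\ge16$ be divisible by $4$. Over all real surfaces of type $(g,2,k)$, for which $|\sigma|=6k$, one has
\begin{gather*}
-46\ \le\ \max b_0(\RR X)-\bigl(\tfrac34|\sigma|+3g\bigr)\ \le\ 4,\\
-96\ \le\ \max b_1(\RR X)-\bigl(\tfrac32|\sigma|+6g\bigr)\ \le\ 9 .
\end{gather*}
\end{cor}

\begin{proof}
For $h=2$ and $\nu=0$, the second bound of Theorem~\ref{main} equals $3|\sigma|+12g+18$ by \eqref{invariants}. The lower bounds are those of Theorem~\ref{sharp}.
\end{proof}

For $h\ge3$ the coefficients of $g$ in the two theorems differ, and we do not know the maxima of $b_0$ and $b_1$.

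\subsection{Construction of the branch curve}

Put $k=4N+4$, so that $N\ge3$. We shall only keep track of small components, by means of the following notion.

\begin{definition}
A \emph{trap} for a real polynomial $G(t,y)$ is an open set $U$ with compact closure in $(\RR^*)^2$, such that $tG<0$ on $\partial U$ and $tG>0$ at some point of $U$.
\end{definition}

Every trap contains a component of $\{tG\ge0\}$, and remains a trap under small perturbations of $G$. The following operations preserve the number of disjoint traps:
\begin{equation}\label{ops}
G\mapsto t^{2N}G(1/t,y),\qquad G\mapsto y^{2m}G(t,y^{\pm1}),\qquad G\mapsto\alpha\,G(t,\beta y)\quad(\alpha,\beta>0).
\end{equation}
We need only an elementary case of Viro's theorem, proved in Section~\ref{apppatch}.

\begin{lem}\label{patch}
Let $\Delta_1,\dots,\Delta_m$ be the polygons of a convex subdivision of a lattice polygon $\Delta$. Let $G$ be a real polynomial supported in $\Delta$ whose truncation to $\Delta_i$ has $n_i$ disjoint traps. Then some real polynomial supported in $\Delta$ has $\sum n_i$ disjoint traps.
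\end{lem}

Put $A(t)=\prod_{i=1}^{N-1}(t+i)$ and $P(t)=\prod_{i=1}^N(t-i)$.

\begin{lem}\label{triangle}
There is a polynomial $G_0$ with $N-2$ disjoint traps, supported in the triangle with vertices $(0,0)$, $(2N,0)$, $(2N,2)$, whose truncation to the slanted side is $(1-t^Ny)^2$.
\end{lem}

\begin{proof}
Choose $\beta>0$ with $\beta|tA(t)|<1$ on $[-N,-1]$, and put
\[
G_0=(1-t^Ny)^2-\beta^2t^2A(t)^2-\kappa t .
\]
For small $\kappa>0$, the sets $\{-i-1<t<-i,\ |1-t^Ny|<\beta|tA(t)|\}$ with $1\le i\le N-2$ are traps.
\end{proof}

\begin{lem}\label{trapezoid}
There is a polynomial $G_1$ with $7N-10$ disjoint traps, supported in the trapezoid with vertices $(0,0)$, $(2N,2)$, $(2N,4)$, $(0,6)$, whose truncations to the slanted sides are $\varepsilon(\varepsilon-t^Ny)^2$ and $y^4(y-t^N)^2$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
We choose small positive numbers $\omega,\tau,\varepsilon,\kappa$, in this order.

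Put $L(t)=\omega^{1/2}A(\omega t)$ and $R=A+LP$. As $\omega\to0$ we have, uniformly on compact sets,
\[
R(t)\to A(t),\qquad \omega^{N-1/2}R(s/\omega)\to s^NA(s).
\]
So for small $\omega$ the polynomial $R$ is positive on $[1,N]$ and has at least $2N-2$ distinct negative roots. Following \cite{Bru}, put
\[
D(t,u)=u(u-P)+\tau(Lu+A),\qquad T=(u-P)\,D .
\]
Note that $D(t,0)=\tau A$ and $D(t,P)=\tau R$. For small $\tau$ we find three families of bounded components of $\{tuT>0\}$ in the $(t,u)$-plane. The closures of all of them avoid the line $t=0$.

(i) Let $1\le i\le N-1$. On the lines $t=i$ and $t=i+1$ we have $D=u^2+\tau Lu+\tau A>0$. At the point $t=i+\frac12$, $u=P/2$ we have $D<0$. The component of $\{D<0\}$ through this point is thus bounded. Its closure avoids $u=0$ and $u=P$, because $A$ and $R$ are positive on $[1,N]$. So $u(u-P)<0$ on it, and it is a component of $\{tuT>0\}$. This gives $N-1$ components.

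For the other two families, let $J\subset(-\infty,0)$ be a compact interval containing the negative roots of $A$ and $R$. The polynomial $P$ does not vanish on $J$. So for small $\tau$ and $t\in J$, the roots $u_1(t),u_2(t)$ of $D$ are real and satisfy $|u_1|<|P|/3$ and $|u_2-P|<|P|/3$. Moreover $u_1=0$ exactly when $A=0$, and $u_2=P$ exactly when $R=0$. Over $J$ we have $t<0$ and
\[
tuT=t\,u(u-u_1)(u-P)(u-u_2).
\]

(ii) Between consecutive roots of $A$, the region between $u=0$ and $u=u_1$ is a component of $\{tuT>0\}$. This gives $N-2$ components.

(iii) Between consecutive negative roots of $R$, the region between $u=P$ and $u=u_2$ is a component of $\{tuT>0\}$, and its closure avoids $u=0$. This gives at least $2N-3$ components.

Now substitute $u=y+\varepsilon/y$, and put $G=y^3\,T(t,y+\varepsilon/y)$. The map $(t,y)\mapsto(t,u)$ is proper on $\{y\neq0\}$, and is a trivial double cover over $\{|u|>2\sqrt\varepsilon\}$. Since $u$ and $y$ have the same sign, $tG$ has the sign of $tuT$. For small $\varepsilon$, each component in (i) and (iii) has two disjoint lifts, and each component in (ii) has a nonempty preimage. We obtain
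\[
2(N-1)+(N-2)+2(2N-3)=7N-10
\]
disjoint nonempty open sets with compact closure in $(\RR^*)^2$. The function $tG$ is positive on each of them and vanishes on its boundary. For small $\kappa$ they are traps for $G_1=G-\kappa ty^2$.

Finally,
\[
T=u^3+(\tau L-2P)u^2+(P^2-\tau LP+\tau A)u-\tau AP ,
\]
where $P$ is monic of degree $N$ and $A,L$ have degree $N-1$. This gives the stated support and truncations. The monomial $ty^2$ lies in the interior of the trapezoid.
\end{proof}

\begin{prop}\label{branch}
There is a real polynomial $G$ supported in $[0,2N]\times[0,2h+2]$ with $\frac12(7h+4)N-5h-4$ disjoint traps.
\end{prop}

\begin{proof}
For $0\le j\le h/2$, let $E_j$ be the segment from $(0,4j)$ to $(2N,4j+2)$ if $j$ is even, and from $(2N,4j)$ to $(0,4j+2)$ if $j$ is odd. These disjoint segments cut the rectangle into two triangles and $h/2$ trapezoids. The subdivision is convex: use the function $\sum|\ell_j|$, where $\ell_j=0$ is an equation of the line through $E_j$.

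The first two operations in \eqref{ops} carry $G_0$ to each triangle and $G_1$ to each trapezoid. The truncations to $E_j$ of the two adjacent polynomials both have the form $(\alpha'm-\beta'm')^2$ with $\alpha',\beta'>0$. Here $m^2$ and $m'^2$ are the monomials at the ends of $E_j$, and the exponents of $y$ in $m$ and $m'$ differ by one. So, going from bottom to top, we can make the truncations agree by the third operation in \eqref{ops}. Lemma~\ref{patch} now gives $\frac h2(7N-10)+2(N-2)$ disjoint traps.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Let $G$ be as in Proposition~\ref{branch}, and regard $tG$ as a form of bidegree $(2N+2,2h+2)$ on $\PP^1\times\PP^1$. Add to it a small multiple of a polynomial in $y$ with $2h+2$ distinct real roots, and then make a much smaller generic real perturbation. We get a form $\Phi$ with three properties:
\begin{itemize}
\item the curve $\Phi=0$ is nonsingular;
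\item $\Phi(0,y)$ has $2h+2$ distinct real roots;
\item each of the traps contains a component of $\{\Phi\ge0\}$.
\end{itemize}

Choose $t_1<\dots<t_{2g+2}$ so close to $0$ that the closures of the traps avoid the strip $t_1\le t\le t_{2g+2}$, and that $\Phi(t,\cdot)$ has $2h+2$ distinct real roots throughout this strip. Let $C$ be the curve $v^2=\prod(t-t_i)$, of genus $g$. It has $g$ small ovals, over the intervals $[t_{2i},t_{2i+1}]$. It also has one large oval, which is folded two to one onto $\RR\PP^1\setminus(t_1,t_{2g+2})$.

The curve $\Phi=0$ is unramified over the $t_i$, so its pull-back to $C\times\PP^1$ is nonsingular. Let $X^\pm$ be the double cover $w^2=\pm\Phi$ of $C\times\PP^1$. It has type $(g,h,4N+4)$. Its real part is a double cover of $\Omega^\pm=\{\pm\Phi\ge0\}\subset\RR C\times\RR\PP^1$, folded along the boundary. Every component of $\Omega^\pm$ has nonempty boundary. Hence, using \eqref{b0b1} for the last equality,
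\[
b_0(\RR X^\pm)=b_0(\Omega^\pm),\qquad\chi(\RR X^\pm)=2\chi(\Omega^\pm),\qquad b_*(\RR X^\pm)=2b_*(\Omega^\pm).
\]

Each trap has two disjoint lifts over the large oval. Over each small oval, both $\Omega^+$ and $\Omega^-$ consist of $h+1$ annuli. So $b_0(\RR X^+)\ge(7h+4)N-10h-8+g(h+1)$, that is,
\begin{equation}\label{manycomp}
4b_0(\RR X^+)\ge(7h+4)k+4g(h+1)-68h-48 .
\end{equation}
By \eqref{total} and \eqref{invariants},
\begin{equation}\label{smith}
b_*(X^\pm)\le(4h+2)k+4g(h+1)+4h+4 .
\end{equation}
Now \eqref{b0b1} and the Smith--Thom inequality give
\[
\chi(\RR X^+)\ge4b_0(\RR X^+)-b_*(X^+)\ge(3h+2)k-72h-52 .
\]

To bound the deficiency, let $X_0$ be the double cover $w^2=\Phi$ of $\PP^1\times\PP^1$, which has type $(0,h,k/2)$. The parts of $\RR X_0$ and $\RR X^+$ over $[t_1,t_{2g+2}]$ have Euler characteristic zero, so $\chi(\RR X^+)=2\chi(\RR X_0)$. Lemma~\ref{hodge} applied to $X_0$ with $\theta=0$ then gives $\chi(\RR X^+)\le(3h+2)k+4$. By \eqref{b0b1} and \eqref{manycomp},
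\[
b_*(\RR X^+)\ge(4h+2)k+4g(h+1)-68h-52 .
\]
By \eqref{smith}, the deficiency of $X^+$ is at most $36h+28$.

Finally, $\chi(\Omega^+)+\chi(\Omega^-)=0$, so $\chi(\RR X^-)=-\chi(\RR X^+)$. Let $\Theta$ be the torus over the large oval. By duality and excision,
\[
b_*(\Omega^-\cap\Theta)=b_*(\Theta,\Omega^+\cap\Theta)\ge b_*(\Omega^+\cap\Theta)-4 .
\]
Thus $b_*(\RR X^-)\ge b_*(\RR X^+)-8$, and the deficiency of $X^-$ is at most $36h+32$. By \eqref{b0b1} we also get $2b_1(\RR X^-)\ge4b_0(\RR X^+)-8$. \qed

\section{Appendix}\label{appendix}

\subsection{Proof of Lemma~\ref{hodge}}\label{apphodge}

Let $Y$ be a connected nonsingular real projective surface. Let $n_\pm(Y)$ be the negative inertia indices of the intersection form on the eigenspaces of $c$ in $H^2(Y;\RR)$. The involution $c$ exchanges $H^{p,q}$ and $H^{q,p}$. So it has trace zero on $H^1$, on $H^3$, and on the positive definite space $(H^{2,0}\oplus H^{0,2})_\RR$. It has trace $1$ on $H^0$ and on $H^4$. The class of a real ample divisor is anti-invariant, and its orthogonal complement in $H^{1,1}_\RR$ is negative definite. The Lefschetz formula and the definition of the signature give
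\begin{equation}\label{lefschetz}
\begin{split}
\chi(\RR Y)&=\dim H^0(Y;\RR)+n_+(Y)-n_-(Y),\\
n_+(Y)+n_-(Y)&=\frac{e(Y)-\sigma(Y)}2+\dim H^1(Y;\RR)-\dim H^0(Y;\RR).
\end{split}
\end{equation}
These identities extend to disjoint unions of such surfaces.

If $\theta=0$, apply \eqref{lefschetz} to $X$. Otherwise let $Y\to X$ be the unramified double cover pulled back from the cover of $C/c$ defined by $\theta$. It carries a real structure that fixes every point over $\RR X$. As $\RR X\ne\emptyset$, this real structure preserves each component of $Y$. The numbers $\chi(\RR Y)$, $e(Y)$ and $\sigma(Y)$ are twice the corresponding numbers for $X$. There is also a $c$-invariant orthogonal splitting $H^*(Y;\RR)=H^*(X;\RR)\oplus H^*(X;\eta)$. Subtract \eqref{lefschetz} for $X$ from \eqref{lefschetz} for $Y$.

In both cases, with $d_i=\dim H^i(X;\eta)$, we obtain
\[
\chi(\RR X)=d_0+n_+-n_-,\qquad n_++n_-=\frac{e-\sigma}2+d_1-d_0 .
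\]
Hence $|\chi(\RR X)|\le\frac{e-\sigma}2+d_1-2\min(n_+,n_-)$. Since $\pi_1(X)$ is generated by $2g+2h$ elements, $d_1\le2g+2h$. The lemma follows from \eqref{euler}. \qed

\subsection{Proof of Lemma~\ref{patch}}\label{apppatch}

Write $x=(t,y)$ and $G=\sum c_px^p$. Let $\phi$ be a convex function whose domains of linearity are the $\Delta_i$, say $\phi(p)=\langle w_i,p\rangle+z_i$ on $\Delta_i$. For $s>0$ put $G_s=\sum c_ps^{\phi(p)}x^p$. As $s\to0$, the polynomial $s^{-z_i}G_s(s^{-w_i}x)$ tends to the truncation of $G$ to $\Delta_i$. So if $U$ is a trap for this truncation, then $s^{-w_i}U$ is a trap for $G_s$ when $s$ is small. The vectors $w_i$ are distinct and traps have compact closure in $(\RR^*)^2$. Hence, for small $s$, traps coming from different polygons are disjoint. \qed

\end{document}
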